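# A sharp many-body spectral transition in the variable-range SYK₂ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic Sachdev–Ye–Kitaev model with couplings decaying as $r^{-\alpha}$ is a simple setting in which to ask how localization affects a many-body spectrum. Its average spectral form factor (SFF) has been computed for $\alpha<1/2$ by a saddle-point expansion. At larger $\alpha$, numerics show a secondary plateau that rises gradually and joins the late-time plateau near $\alpha=3/2$. We prove that this crossover sharpens with time into a jump at $\alpha=1$. For every $\alpha<1$, the SFF of $N$ Majorana fermions falls to $2^{-N+o(N)}$, as in the all-to-all model. For every $\alpha>1$, it stays above $2^{-N/2-o(N)}$, the height of the late-time plateau. Both statements concern the logarithm of the SFF averaged over a unit time window. The errors per site decay as a power of time, uniformly in $N$.

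*Introduction.* The Sachdev–Ye–Kitaev (SYK) model is a standard testing ground for quantum chaos. Its quadratic version, SYK₂, has chaotic single-particle levels and a free many-body spectrum. As a result, its spectral form factor (SFF) approaches the late-time plateau along an exponential ramp [1,2] and fluctuates strongly between samples [3]. Exact results are also available when the single-particle levels come from circular ensembles [4]. These calculations involve no spatial structure.

Legramandi, Bandyopadhyay and Hauke [5] introduced a version whose couplings decay as $r^{-\alpha}$. They obtained the SFF at one loop for $\alpha<1/2$ and argued that the expansion fails beyond that value. For larger $\alpha$ they observed numerically a secondary plateau, which reaches the late-time plateau around $\alpha=3/2$. They associated an inflection of its height at $\alpha\approx1.02$ with the Anderson transition of power-law random banded matrices (PRBM), predicted at $\alpha=1$ [6,7].

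Rigorous single-particle results do not settle this many-body question. Fan, Yang and Yin [8] prove lower bounds on PRBM localization lengths, but for $\alpha\ge1/2$ they need a bandwidth that grows as a power of $N$. Jiang and Shi [9] prove localization at any disorder for deterministic hopping with $\alpha>3/2$ and a random potential. A hierarchical analogue is treated in [10]. Moreover, the average SFF is an exponential moment of an extensive quantity, so it depends on exponentially rare samples.

In this work we bound that moment directly, for the model of [5] and every $\alpha\neq1$. We find that the extensive part of the all-to-all late-time result survives up to $\alpha=1$ and fails for all $\alpha>1$. No assumption on saddle points or eigenvectors is needed.

*Model.* We place an even number $N$ of Majorana fermions on a ring, with $\{\psi_i,\psi_j\}=\delta_{ij}$ and ring distance $r_{ij}$. In units $J=1$,

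$$
\mathcal H=\mathrm i\sum_{i<j}x_{ij}\psi_i\psi_j,\qquad \mathbb E\,x_{ij}^2=A_{ij}=\frac{r_{ij}^{-2\alpha}}{\mathcal N^2}. \tag{1}
$$

The couplings $x_{ij}=-x_{ji}$ are independent centered Gaussians for $i<j$, and $\mathcal N$ is fixed by $\sum_{j\ne i}A_{ij}=1$. The single-particle matrix $H_{ij}=\mathrm i x_{ij}$ has eigenvalues $\pm\mu_a$, with $a=1,\dots,N/2$. The normalized average SFF is

$$
g(T)=\mathbb E\prod_a\cos^2\frac{\mu_aT}{2}=2^{-N}\,\mathbb E\,e^{\operatorname{Tr}F_0(TH)},\qquad F_0(y)=\log\Big|2\cos\frac y2\Big|. \tag{2}
$$

The $\mu_a$ have a joint density, so $g(T)\to2^{-N/2}$ as $T\to\infty$ at fixed $N$. This is the late-time plateau.

*Distance between the plateaus.* The diagnostic of [5] is a time average of

$$
h(T)=\frac1N\log\frac{2^{-N/2}}{g(T)} . \tag{3}
$$

**Theorem.** *Fix $\alpha\geq0$. The constants $c,C,T_0>0$ below do not depend on $N$ or $T$.*

*(a) If $\alpha<1$ and $0<\epsilon<1/2$, then for $T_0\le T\le N^{1-\epsilon}$,*

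$$
h(T)\ge\tfrac12\log2-CT^{-c},\qquad \int_T^{T+1}\big|h(t)-\tfrac12\log2\big|\,dt\le CT^{-c}. \tag{4}
$$

*(b) If $\alpha>1$, then for $T_0\le T\le N^{\alpha}$,*

$$
\int_T^{T+1}\max\{h(t),0\}\,dt\le CT^{-c}. \tag{5}
$$

In particular, the depth of the SFF below the late-time plateau becomes a step function:

$$
\lim_{T\to\infty}\lim_{N\to\infty}\int_T^{T+1}\max\{h(t),0\}\,dt=
\begin{cases}\frac12\log 2&\alpha<1,\\ 0&\alpha>1.\end{cases} \tag{6}
$$

The inner limit can be read as either $\limsup$ or $\liminf$. We now outline the two mechanisms. Complete proofs are in the supplementary material.

*Smoothing by long-range couplings.* We call a matrix $S$ a $(\sigma,v)$-*profile* if

$$
S=\sum_\Gamma c_\Gamma\mathbf 1_\Gamma\mathbf 1_\Gamma^{\mathsf T},\qquad c_\Gamma\ge0,\qquad S_{ii}\le\sigma^2,\qquad \sum_jS_{ij}=v>0, \tag{7}
$$

where $\mathbf 1_\Gamma$ is the indicator vector of a set of sites $\Gamma$. If $S_{ij}\le A_{ij}$ for $i\ne j$, we can split $H=H'+W$ into independent Gaussian parts, with $W$ having off-diagonal variances $S_{ij}$. The next lemma shows that $W$ smooths the density of states for any $H'$.

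**Lemma 1.** *Let $H'$ be any fixed Hermitian matrix and let $W$ be as above. There is a probability measure $\nu$, with second moment $m_2=N^{-1}\operatorname{Tr}H'^2+v$, whose Fourier transform satisfies*

$$
\Big|\frac1N\mathbb E_W\operatorname{Tr}e^{\mathrm ik(H'+W)}-\hat\nu(k)\Big|\le2\sigma^2k^2,\qquad \int_0^\infty k\,|\hat\nu(k)|^2dk\le\frac1{2v}. \tag{8}
$$

Because $H'$ is arbitrary, the lemma also covers the rare samples in Eq. (2). Together with Gaussian concentration it gives, for $v\le1$,

$$
h(T)\ge\tfrac12\log2-C(\sigma T)^{2/3}-C(vT)^{-1/3}. \tag{9}
$$

For $\alpha>1/2$, the couplings at range $\ell$ supply $\sigma\sim\ell^{-\alpha}$ and $v\sim\ell^{1-2\alpha}$. Both errors are small when $\ell^{2\alpha-1}\ll T\ll\ell^\alpha$. This window exists exactly when $\alpha<1$.

*Decoupling into blocks.* For $\alpha>1$ we construct samples that contribute $2^{-N/2-o(N)}$ to the average. We cut the ring into blocks of length $L$, slightly smaller than $T^{1/\alpha}$. Since $L\ll T$, most levels in a block can be displaced on the scale $1/T$ almost independently. Weighting each of them by $2\cos^2(\mu T/2)$ produces the plateau value.

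The difficulty is to restore the couplings between blocks. The natural estimate of their effect per site is $T/L$ times the total variance across a cut. Weakening the cuts at subextensive cost reduces this to about $T/L^\alpha$, which is still slightly too large. We gain a further power of $L$ by placing strong dimers next to each cut, which push the local spectral weight to high energies. The use of barriers to decouple a chain goes back to [11]; see also [9].

*SFF and localization.* The theorem confirms the suggestion of [5] that the many-body SFF detects $\alpha=1$. It also changes the interpretation of the regimes on either side.

For $1/2<\alpha<1$, the raised secondary plateau is a transient, even when $N\to\infty$ is taken first. Optimizing Eq. (9) over $\ell$ gives

$$
\liminf_{N\to\infty}h(T)\ge\tfrac12\log2-C\,T^{-2(1-\alpha)/(12\alpha-3)}. \tag{10}
$$

The SFF therefore descends to the all-to-all depth. It must later grow by a factor $2^{N/2-o(N)}$ to reach its plateau.

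For $1<\alpha<3/2$, the extensive gap below the late-time plateau already closes at times independent of $N$. Neither $\alpha=1/2$ nor $\alpha=3/2$ is singular in Eq. (6). This is compatible with the smooth curve of [5], which was measured at $T\in[10,15]$, and with a change of the early-time dip at $\alpha=1/2$.

*Conclusions.* We have proved that the average many-body SFF of the variable-range SYK₂ model has a sharp transition at $\alpha=1$, with the bandwidth kept of order one. Several questions remain open. We do not treat $\alpha=1$ itself. For $\alpha>1$ our bound is one-sided and does not exclude an overshoot above $2^{-N/2}$. Finally, we control only the extensive part of $\log g$, so we do not resolve the subextensive shape of the ramp computed in [1,2,5], and we make no claim about eigenvectors.

# Supplementary material

Section A regularizes the logarithm in Eq. (2). Section B proves Lemma 1, and Section C deduces part (a). For part (b), Section D defines a trial ensemble and Section E counts its levels. Section F bounds the cost of the ensemble, Section G restores the couplings between blocks, and Section H combines the estimates.

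Throughout, $T$ is large, and constants may change from line to line. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\rho_X$ for the mean normalized eigenvalue distribution of a random matrix $X$.

## A. Regularization of the logarithm

For $0<b\le1$ define

$$
F_b(y)=\tfrac12\log(2\cosh b+2\cos y)=\frac b2+\sum_{j\ge1}\frac{(-1)^{j+1}}je^{-jb}\cos jy. \tag{S1}
$$

Then $|F_b'|\le1/b$ and $|F_b|\le C+\log(1/b)$. The difference $\Delta_b=F_b-F_0$ is nonnegative and $2\pi$-periodic, with mean $b/2$.

Consider the average of $\Delta_b(tx)$ over $t\in[T,T+\tau]$, with $0<\tau\le1$. By periodicity, it is at most $b/2+\pi b/(\tau|x|)$.

It is also at most $C\log(T/\tau)$ for every $x$. Indeed, if $|x|\le1/(T+1)$, then $F_0(tx)\ge0$ and $\Delta_b(tx)\le C$. Otherwise $tx$ sweeps an interval of length at least $\tau/(T+1)$, and the singularities of $\Delta_b$ are logarithmic.

Hence, for any random Hermitian $N\times N$ matrix $X$ and any $0<\delta\le1$,

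$$
\frac1{N\tau}\int_T^{T+\tau}\mathbb E\operatorname{Tr}\Delta_b(tX)\,dt\le\frac{Cb}{\tau\delta}+C\rho_X([-\delta,\delta])\log\frac T\tau. \tag{S2}
$$

## B. Proof of the smoothing lemma

We first compare $H'+W$ with a free limit by Gaussian interpolation, in the spirit of [12]. We may assume $0<\sigma k\le1$, since the first bound in Eq. (8) is symmetric in $k$ and trivial for $\sigma|k|>1$.

Let $W_n$ be a Hermitian matrix on $\mathbb C^N\otimes\mathbb C^n$ with independent centered Gaussian entries, circular complex off the diagonal. Its variances are $\mathbb E|(W_n)_{pq}|^2=S_{ij}/n$ when $p,q$ lie over the sites $i,j$. Put

$$
\varphi_n(k)=\frac1{nN}\mathbb E\operatorname{Tr}e^{\mathrm ik(H'\otimes1+W_n)}.
$$

For independent centered Gaussian matrices $W^{(0)},W^{(1)}$, let $X_s$ be a fixed Hermitian matrix plus $\sqrt s\,W^{(1)}+\sqrt{1-s}\,W^{(0)}$. With $U(u)=e^{\mathrm iuX_s}$, integration by parts gives

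$$
\frac d{ds}\mathbb E\operatorname{Tr}U(k)=-\frac k2\int_0^kdu\sum_{pqp'q'}\mathcal C_{pq,p'q'}\,\mathbb E\,U_{qp'}(u)U_{q'p}(k-u), \tag{S3}
$$

where $\mathcal C_{pq,p'q'}=\mathbb E W^{(1)}_{pq}W^{(1)}_{p'q'}-\mathbb E W^{(0)}_{pq}W^{(0)}_{p'q'}$.

For the pair $W_1,W$, the covariance difference is $S_{ij}\delta_{ii'}\delta_{jj'}$. Since $S_{ij}\le\sigma^2$ and $U$ is unitary, the sum in Eq. (S3) has modulus at most $N\sigma^2$. Replacing $W$ by $W_1$ therefore changes the normalized trace by at most $\sigma^2k^2/2$.

Next compare $W_{2n}$ with the direct sum of two independent copies of $W_n$. Label the copies by $\varepsilon_p=\pm1$. The variances differ by $S_{ij}\varepsilon_p\varepsilon_q/(2n)$. Up to sign, the sum in Eq. (S3) is

$$
\frac1{2n}\sum_\Gamma c_\Gamma\,\mathbb E\,[z_\Gamma(u)z_\Gamma(k-u)],\qquad z_\Gamma(u)=\sum_{p\text{ over }\Gamma}\varepsilon_pU_{pp}(u).
$$

Exchanging the copies shows that $\mathbb Ez_\Gamma=0$. As a function of $X_s$, $z_\Gamma(u)$ has Hilbert–Schmidt Lipschitz constant at most $u\sqrt{2n|\Gamma|}$. All variances are at most $\sigma^2/n$, so the Gaussian Poincaré inequality gives $\mathbb E|z_\Gamma(u)|^2\le4\sigma^2u^2|\Gamma|$.

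Using $\sum_\Gamma c_\Gamma|\Gamma|=\operatorname{Tr}S\le N\sigma^2$, we obtain

$$
|\varphi_{2n}(k)-\varphi_n(k)|\le\frac{\sigma^4k^4}{2n^2}. \tag{S4}
$$

We now use a standard result [13]. As $n\to\infty$, the mean eigenvalue distribution of $H'\otimes1+W_n$ converges to a compactly supported measure $\nu$. Its Stieltjes transform is $m(z)=N^{-1}\operatorname{Tr}M(z)$, where $M$ is analytic for $\operatorname{Im}z>0$ and is the unique solution with $\operatorname{Im}M>0$ of

$$
M=(H'-\operatorname{diag}\omega)^{-1},\qquad \omega_i=z+\sum_jS_{ij}M_{jj}. \tag{S5}
$$

Expanding at large $z$ gives the stated second moment. Summing Eq. (S4) over $n=1,2,4,\dots$ proves the first bound in Eq. (8).

The second bound is a regularity statement of the kind studied for scalar free convolution in [14]. The positivity step below follows [15]. Write $S=\Lambda\Lambda^{\mathsf T}$ with $\Lambda_{i\Gamma}=\sqrt{c_\Gamma}\,1_{i\in\Gamma}$, and set

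$$
Y_{ij}=\tfrac12\big(|M_{ij}|^2+|M_{ji}|^2\big),\qquad \tilde Y_{ij}=M_{ij}M_{ji}.
$$

The identities $\operatorname{Im}M=M\operatorname{diag}(\operatorname{Im}\omega)M^*=M^*\operatorname{diag}(\operatorname{Im}\omega)M$ give

$$
\operatorname{Im}\omega=(\operatorname{Im}z)\mathbf 1+SY\operatorname{Im}\omega .
$$

The vector $\operatorname{Im}\omega$ is positive, so the nonnegative matrix $SY$ has spectral radius below one. The symmetric matrix $\Lambda^{\mathsf T}Y\Lambda$ has the same nonzero spectrum. Since $|\tilde Y_{ij}|\le Y_{ij}$, it follows that $\|\Lambda^{\mathsf T}\tilde Y\Lambda\|\le1$.

Define $\mathbf d_i=\partial_zM_{ii}$, $\mathbf e=\Lambda^{\mathsf T}\mathbf 1/v$ and $\mathbf f=\Lambda^{\mathsf T}\mathbf d$. Differentiating Eq. (S5) gives $\mathbf d=\tilde Y(\mathbf 1+S\mathbf d)=\tilde Y\Lambda(\mathbf e+\mathbf f)$. Thus $\|\mathbf f\|\le\|\mathbf e+\mathbf f\|$, that is, $2\operatorname{Re}\mathbf e^{\mathsf T}\mathbf f\ge-\|\mathbf e\|^2$. Since $\mathbf e^{\mathsf T}\mathbf f=Nm'$ and $\|\mathbf e\|^2=N/v$,

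$$
\operatorname{Re}m'(z)\ge-\frac1{2v}.
$$

On the line $z=E+\mathrm i\eta$, Parseval's identity and $\int\operatorname{Im}m\,dE=\pi$ yield

$$
\pi\int_0^\infty k|\hat\nu(k)|^2e^{-2k\eta}dk=-\int\operatorname{Im}m\,\operatorname{Re}m'\,dE\le\frac\pi{2v}.
$$

Letting $\eta\to0$ proves the lemma. ∎

We record two consequences. First, $\hat\nu$ is Lipschitz with constant $\sqrt{m_2}$. Integrating over an interval of length $|\hat\nu(k)|/\sqrt{m_2}$ to the right of $k>0$ gives

$$
|\hat\nu(k)|^3\le\frac{3\sqrt{m_2}}{2vk}. \tag{S6}
$$

Second, splitting at $k=v^{-1/2}$ gives $\int_0^\infty|\hat\nu|^2dk\le2v^{-1/2}$. Esseen's inequality states that $\rho([-\delta,\delta])\le C\delta\int_0^{1/\delta}|\hat\rho|\,dk$ for any probability measure $\rho$. With Cauchy–Schwarz, it gives

$$
\rho_{H'+W}([-\delta,\delta])\le C(\delta^2/v)^{1/4}+C\sigma^2/\delta^2 .
$$

Suppose that $v\asymp\ell^{1-2\beta}$ and $\sigma^2=v/\ell$, where $\beta\ge3/4$ and $\ell=\lceil\delta^{-10/(10\beta-1)}\rceil$. Both terms are then $O(\ell^{-1/5})$, so

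$$
\rho_{H'+W}([-\delta,\delta])\le C\delta^{1/(5\beta)}. \tag{S7}
$$

This bound is uniform in $H'$, so it also holds when $H'$ is random and independent of $W$.

## C. The SFF for α < 1

Take a profile with $S_{ij}\le A_{ij}$ off the diagonal and $v\le1$. Inserting Eqs. (8) and (S6) into the series (S1) gives

$$
\Big|\frac1N\mathbb E_W\operatorname{Tr}F_b(TH)\Big|\le\frac b2+\frac{2\sigma^2T^2}{b^2}+\frac{C\,(1+N^{-1}\operatorname{Tr}H'^2)}{(vT)^{1/3}}. \tag{S8}
$$

The function $\operatorname{Tr}F_b(TH)$ has Hilbert–Schmidt Lipschitz constant at most $\sqrt N\,T/b$. By Gaussian concentration,

$$
\log\mathbb E_We^{\operatorname{Tr}F_b(TH)}\le\mathbb E_W\operatorname{Tr}F_b(TH)+N\sigma^2T^2/b^2 .
$$

For the average over $H'$ we use

$$
\mathbb Ee^{s\operatorname{Tr}H'^2}\le\prod_{i<j}(1-4sA_{ij})^{-1/2}\le e^{2sN},\qquad 0\le s\le\tfrac18 .
$$

Since $F_0\le F_b$, the choice $b=(\sigma T)^{2/3}$ proves Eq. (9) when its two error terms are small. Otherwise Eq. (9) follows from $g\le1$.

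We next construct the profiles. Let $\beta=\max\{\alpha,1-\epsilon/2\}<1$. For each integer $2\le\ell\le N/2$, there is an admissible profile with

$$
v=c_0\ell^{1-2\beta},\qquad\sigma^2=v/\ell, \tag{S9}
$$

where $c_0>0$ is a small constant.

- For $\alpha<1/2$ we have $A_{ij}\ge1/(CN)$. We use a single set $\Gamma$, the whole ring.
- For $\alpha\ge1/2$ we use all arcs of lengths $n=\ell,2\ell,4\ell,\dots\le N/2$, each with weight $n^{-1-2\alpha}/(2\mathcal N^2)$. Then $S_{ij}\le\sum_{n>r_{ij}}n^{-2\alpha}/(2\mathcal N^2)\le A_{ij}$. The row sum is $\sum_nn^{1-2\alpha}/(2\mathcal N^2)\geq \ell S_{ii}$. It is at least $\ell^{1-2\alpha}/C$ for $\alpha>1/2$, and at least $1/(C\log\ell)$ for $\alpha=1/2$. Scaling the weights down gives Eq. (S9).

Choose $\ell=\lceil T^{2/(3\beta-1)}\rceil$. This is at most $N/2$ because $T\le N^{1-\epsilon}$. Both $\sigma T$ and $1/(vT)$ are of order $\ell^{-(1-\beta)/2}$, which proves the first bound in Eq. (4). For $\alpha>1/2$, using the unscaled profile with $\ell\asymp T^{3/(4\alpha-1)}$ gives Eq. (10).

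In the other direction, Jensen's inequality and Eq. (S8) give, for $t\in[T,T+1]$,

$$
h(t)-\tfrac12\log2\le-\frac1N\mathbb E\operatorname{Tr}F_0(tH)\le CT^{-c}+\frac1N\mathbb E\operatorname{Tr}\Delta_b(tH).
$$

Apply Eq. (S2) with $\tau=1$ and $\delta=\sqrt b$. The length needed in Eq. (S7) is smaller than the $\ell$ chosen above, so Eq. (S9) supplies the required profile. The last term therefore integrates to at most $CT^{-c}$. Together with the pointwise lower bound, this proves part (a). ∎

## D. A trial ensemble for α > 1

From now on $\alpha>1$, so $1\le\mathcal N^2\le C$. Set $\delta=T^{-c_1}$, with $c_1>0$ small, and

$$
R=\lceil\delta^{-2/(\alpha-1)}\rceil,\qquad q=R/\delta^3,\qquad w=q/T,\qquad w'=q^2/T. \tag{S10}
$$

Let $L$ be an even integer nearest to $(\delta/w')^{1/\alpha}$. The condition $T\le N^\alpha$ gives $L\le N/4$.

We write $X\preceq Y$ if $X\le C\delta^{-p}Y$, where $p$ depends only on $\alpha$ and not on $c_1$. For example, $T\preceq L^\alpha$ and $\log T\preceq1$. For any fixed $\gamma>0$, a quantity $\preceq L^{-\gamma}$ is $O(\delta)$ once $c_1$ is small enough. We use this finitely many times, and that fixes $c_1$.

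**Barriers.** Split the ring into consecutive blocks $B$ of even lengths between $L$ and $2L$. Let $d_i\ge1$ be the distance from $i$ to the complement of its block. Let $P$ be the law (1). We define a centered Gaussian law $P'$, with variances $A'_{ij}$, by two changes:

1. For $i,j$ in different blocks, $A'_{ij}=\min\{A_{ij},r_0^{-2\alpha}\}$, where $r_0=\sqrt{\delta L}$.
2. The first and last $2\lceil L^{3/4}\rceil$ sites of each block are paired into nearest-neighbor dimers. Each dimer coupling has variance $L^{1/5}$.

A changed coupling contributes $\frac12[A'/A-1-\log(A'/A)]$ to the relative entropy. Each cut has $O(r_0^2)$ weakened couplings, so

$$
\frac1N\mathrm{KL}(P'\|P)\le C\delta\log T+CL^{-1/20}\le C\delta\log T. \tag{S11}
$$

Draw $H=H_0+V$ from $P'$, with $H_0$ block diagonal and $V$ connecting different blocks. From here on, the $\mu_a$ are the positive eigenvalues of $H_0$.

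**Displacements.** Let $\mathcal W=[\delta,1/\delta]$ and $f(\mu)=2\cos^2(\mu T/2)$. Independently for each $\mu_a\in\mathcal W$, set $\tilde\mu_a=\mu_a+\xi_a+\xi_a'$, where:

- $\xi_a$ is a Cauchy variable of scale $w$, conditioned on $|\xi_a|\le w'$;
- given $\xi_a$, the variable $\xi'_a$ has density $f(\mu_a+\xi_a+s)\,\kappa(s)$, with $\kappa(s)=\frac T{2\pi}\big(1-\frac{T|s|}{2\pi}\big)_+$.

The Fourier transform of $\kappa$ has double zeros at $\pm T$. The second density is therefore normalized and has mean zero. Each total displacement has mean zero and size at most $2w'$.

Levels outside $\mathcal W$ stay fixed. Keeping the eigenvectors and the $\pm$ symmetry, we obtain matrices $\tilde H_0$ and $\tilde H=\tilde H_0+V$. Below, $\mathbb E$ refers to this construction.

**Levels near zero and infinity.** For both $X=\tilde H_0$ and $X=\tilde H$,

$$
\rho_X\big(\{x:|x|\notin[2\delta,1/(2\delta)]\}\big)\le C\delta^{1/(5\alpha)}. \tag{S12}
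$$

To see this, split each block into arcs $\Gamma$ of length between $\ell$ and $2\ell$, with weights $c_0\ell^{1-2\alpha}/|\Gamma|$. This profile lies below the variances of $H_0$. Equation (S7) with $\beta=\alpha$ then bounds the fraction of levels of $H_0$ in $[-4\delta,4\delta]$.

The dimer couplings have rank $O(NL^{-1/4})$, and the rest of $H_0$ has mean second moment at most one. The fraction of levels with $|x|\ge1/(4\delta)$ is thus $O(L^{-1/4}+\delta^2)$.

The displacements are smaller than $\delta$. Finally, $\mathbb E\|V\|_2^2\le CN/L$ because $\alpha>1$. By the Hoffman–Wielandt inequality, $V$ moves at most a mean fraction $C/(L\delta^2)$ of the levels by more than $\delta$. This proves Eq. (S12).

## E. Counting levels in a block

The model has no diagonal disorder. We obtain a Wegner estimate by dilating the short-range couplings, as in [16], and a second moment by the method of [17].

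**Lemma 2.** *Let $H_B$ be a block of $H_0$. Let $I\subset[\delta/2,\infty)$ be an interval with $|I|\ge T^{-2}$, containing $n_I$ eigenvalues of $H_B$. For $\chi=1$ or $\chi=\operatorname{diag}(1/d_i)$,*

$$
\mathbb E\operatorname{Tr}[\chi\,1_I(H_B)]\le\frac{CR}\delta|I|\operatorname{Tr}\chi. \tag{S13}
$$

*If $\lambda=RL|I|/\delta\le1$, then also $\mathbb E\,n_I^2\le C\lambda$.*

*Proof.* Define

$$
Z_{ij}=\frac{\chi_i+\chi_j}{2\sqrt{\chi_i\chi_j}}(H_B)_{ij}\,1_{r_{ij}>R}.
$$

Since $\chi_i/\chi_j\le1+r_{ij}$, we have $\|\mathbb EZ^2\|\le CR^{2-2\alpha}\le C\delta^4$. A centered Gaussian Hermitian matrix of size $n$ obeys $\Pr(\|Z\|\ge s)\le2n\exp(-s^2/(2\|\mathbb EZ^2\|))$ [18]. The event $\|Z\|>\delta/4$ thus has probability smaller than any power of $T$, and its contribution is absorbed in both bounds.

The spectrum is almost surely simple. For a normalized eigenvector $u$ with eigenvalue $\mu$, the Hellmann–Feynman formula gives

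$$
\mu\langle u,\chi u\rangle=\sum_e\frac{\chi_i+\chi_j}2\,x_e\frac{\partial\mu}{\partial x_e}+\langle\chi^{1/2}u,Z\chi^{1/2}u\rangle,
$$

where $e=\{i,j\}$ runs over pairs in $B$ with $r_{ij}\le R$. When $\|Z\|\le\delta/4$, it follows that

$$
\operatorname{Tr}[\chi1_I(H_B)]\le\frac2\delta\sum_e(\chi_i+\chi_j)\,Q_e,\qquad Q_e=\sum_{\mu_a\in I}\Big|x_e\frac{\partial\mu_a}{\partial x_e}\Big|. \tag{S14}
$$

Fix all couplings except $x_e$. For all but finitely many $E$, $\det(H_B-E)$ is a nonzero polynomial of degree at most two in $x_e$. The eigenvalue branches therefore cross $E$ at most twice in total, and

$$
\int\sum_{\mu_a\in I}\Big|\frac{\partial\mu_a}{\partial x_e}\Big|\,dx_e\le2|I| .
$$

Any centered Gaussian density times $|x|$ is at most $1/4$. Hence the conditional mean of $Q_e$ is at most $|I|/2$. Since $\sum_e(\chi_i+\chi_j)\le2R\operatorname{Tr}\chi$, Eq. (S13) follows.

Now take $\chi=1$ and multiply Eq. (S14) by $n_I$. Let $n_I^e$ be the count at $x_e=0$. It is independent of $x_e$, and $|n_I-n_I^e|\le4$ because the change has rank two. The same conditional estimate gives $\mathbb En_I^2\le C\lambda(\mathbb En_I+8)\le C\lambda$. ∎

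## F. Cost of displacing the levels

In this section we show that, for every $t$,

$$
\log[2^Ng(t)]\ge\mathbb E\operatorname{Tr}F_0(t\tilde H)-\mathbb E\sum_a\log\phi(\tilde\mu_a)-CN\delta\log T, \tag{S15}
$$

where $\phi(\mu)=f(\mu)+1_{\mu\notin\mathcal W}$.

Write a block as $H_B=O(\bigoplus_a\mu_a\sigma_y)O^{\mathsf T}$, with $O$ orthogonal, $\sigma_y$ the Pauli matrix, and the $\mu_a>0$ unordered. By Weyl's integration formula, its density under $P$, relative to $d\mu$ and Haar measure, is

$$
p_B(\mu,O)\propto\prod_{a<a'}(\mu_a^2-\mu_{a'}^2)^2\,\exp\Big(-\sum_{i<j}\frac{|(H_B)_{ij}|^2}{2A_{ij}}\Big). \tag{S16}
$$

For a displaced level, the transition density is $f(\tilde\mu)$ times a probability density in $\tilde\mu-\mu$. Including the fixed levels, the displacement therefore sends $d\mu$ to a measure bounded by $\phi(\tilde\mu)\,d\tilde\mu$. For any $\Psi\ge0$ this implies

$$
\mathbb E_P\Psi(H)\ge\mathbb E\Big[\Psi(\tilde H)\,\frac{dP}{dP'}(H)\prod_B\frac{p_B(\tilde\mu,O)}{p_B(\mu,O)}\prod_a\frac1{\phi(\tilde\mu_a)}\Big].
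$$

We take $\Psi(H)=e^{\operatorname{Tr}F_0(tH)}$ and apply Jensen's inequality. In view of Eq. (S11), it remains to prove that

$$
\mathbb E\log\frac{p_B(\tilde\mu,O)}{p_B(\mu,O)}\ge-CL\delta\log T. \tag{S17}
$$

**Gaussian factor.** The terms linear in the displacements have mean zero. Inside a block, $A_{ij}\ge L^{-2\alpha}/C$. The quadratic terms thus cost at most $CL^{2\alpha}\cdot Lw'^2\le CL\delta^2$.

**Vandermonde factor.** Let $u=\mu_a\pm\mu_{a'}$, with at least one of the two levels displaced, and let $\tilde u$ be its final value. We claim that, averaging over the displacements,

$$
\mathbb E\log|\tilde u/u|\ge-C\,\frac{\log q}q\min\{1,w'^2/u^2\}. \tag{S18}
$$

We apply the shifts one at a time, the Cauchy shifts first. The minimum on the right changes by at most a constant factor between steps.

A Cauchy shift contributes the mean of $G(\xi)=\frac12\log|1-\xi^2/u^2|$, by symmetry. Without the conditioning, this mean is $G_0=\frac12\log(1+w^2/u^2)\ge0$. For $|\xi|>w'$ we have $G(\xi)\le G_0+\log(|\xi|/w)$. Removing this tail leaves a conditional mean of at least $G_0-Cq^{-1}\log q$.

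If $|u|\ge2w'$, we use instead $G(\xi)\ge-\xi^2/u^2$ and $\mathbb E\xi^2\le Cww'=Cw'^2/q$. The Cauchy shifts therefore satisfy Eq. (S18).

Let $u'$ be the value after these shifts. Each $\xi'$ has mean zero, size at most $2\pi/T$ and density at most $T/\pi$. It therefore costs at most $C\min\{1,(Tu')^{-2}\}$. This follows from Taylor expansion when $T|u'|$ is large, and from the density bound otherwise.

The variable $u'$ has density at most $C/w$, so the mean cost is at most $C/(Tw)=C/q$. For $|u|\ge4w'$ it is also at most $C/(Tu)^2$. This proves Eq. (S18).

To sum over pairs, cover $[\delta/2,2/\delta]$ by $O(1/(\delta w'))$ consecutive intervals $I_k$ of length $w'$. Lemma 2 applies because $RLw'/\delta\preceq L^{1-\alpha}$. For differences of levels in this range,

$$
\mathbb E\sum\min\{1,w'^2/u^2\}\le C\,\mathbb E\sum_{k,k'}\frac{n_{I_k}n_{I_{k'}}}{1+(k-k')^2}\le C\sum_k\mathbb En_{I_k}^2\le\frac{CRL}{\delta^2}.
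$$

All other factors containing a displaced level have $|u|\ge\delta/2$. They add at most $CL^2w'^2/\delta^2\le C$. Since $q=R/\delta^3$, the total cost is at most $CL\delta\log q$. This proves Eq. (S17), and hence Eq. (S15).

## G. Restoring the couplings between blocks

**Lemma 3.** *If $\Phi$ is Lipschitz and vanishes for $|x|\notin\mathcal W$, then*

$$
\mathbb E\,|\operatorname{Tr}\Phi(\tilde H)-\operatorname{Tr}\Phi(\tilde H_0)|\le CN\,\frac{\delta^6}T\,\|\Phi'\|_\infty. \tag{S19}
$$

*Proof.* We use a Birman–Schwinger argument. Set

$$
\eta=\delta^6/T,\qquad D=|\tilde H_0-E|+\eta,\qquad K(E)=D^{-1/2}VD^{-1/2}.
$$

At most $4\|K\|_2^2$ eigenvalues of $K$ lie outside $[-\frac12,\frac12]$. After a change of that rank, $V$ thus satisfies $-D/2\le V\le D/2$.

Let $n(E)$ and $n_0(E)$ count the eigenvalues of $\tilde H$ and $\tilde H_0$ up to $E$. The min–max principle gives

$$
n_0(E-\eta)-4\|K\|_2^2\le n(E)\le n_0(E+\eta)+4\|K\|_2^2 .
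$$

Integrating against $\Phi'$ and using the symmetry $E\to-E$, we bound the left side of Eq. (S19) by

$$
\|\Phi'\|_\infty\Big(2\eta N+8\int_{\mathcal W}\mathbb E\|K(E)\|_2^2\,dE\Big). \tag{S20}
$$

The blocks of $D$ are independent of each other and of $V$. Hence

$$
\mathbb E\|K(E)\|_2^2={\sum_{i,j}}'A'_{ij}\,a_i(E)a_j(E),\qquad a_i(E)=\mathbb E(D^{-1})_{ii}, \tag{S21}
$$

where the prime restricts $i,j$ to different blocks. Let $\rho_i$ be the mean spectral measure of $H_0$ at site $i$. The displacements keep the eigenvectors fixed, and $w'/\eta\preceq1$. Therefore

$$
a_i(E)\preceq\int\frac{\rho_i(dx)}{|x-E|+\eta}. \tag{S22}
$$

We first sum over $j$. Fix $E\in\mathcal W$. Cover the region $x\ge\delta/2$, $|x-E|\le1$ by intervals of length $\eta$, and apply Eq. (S13) with $\chi_j=1/d_j$. Elsewhere the integrand in Eq. (S22) is at most $2/\delta$. Since $\operatorname{Tr}\chi\le C\log L$, every block satisfies

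$$
\sum_{j\in B}a_j(E)/d_j\preceq1 .
$$

For $j\in B$ and $i\notin B$, we have

$$
A'_{ij}\le C(r_0+r_{ij})^{-2\alpha}\le C\,(r_0+\operatorname{dist}(i,B))^{1-2\alpha}/d_j .
$$

The sum over blocks converges because $\alpha>1$, and we obtain

$$
{\sum_j}'A'_{ij}a_j(E)\preceq(r_0+d_i)^{1-2\alpha}. \tag{S23}
$$

We next integrate over $E$. Equation (S22) gives $\int_{\mathcal W}a_i\,dE\preceq1$ for every site. On the dimers we can do better.

Let $\{i,i'\}$ be a dimer and let $e_i,e_{i'}$ be its basis vectors. Write $H_0e_{i'}=\mathrm ix_{ii'}e_i+y$. The vector $y$ is independent of $x_{ii'}$, and $\mathbb E\|y\|^2\le1$. The spectral projection $\Pi$ of $H_0$ onto $[-E_0,E_0]$ satisfies $|x_{ii'}|\,\|\Pi e_i\|\le E_0+\|y\|$. The density of $x_{ii'}$ is at most $L^{-1/10}$, so

$$
\rho_i([-E_0,E_0])\le\mathbb E\min\Big\{1,\frac{(E_0+\|y\|)^2}{x_{ii'}^2}\Big\}\le C(E_0+1)L^{-1/10}.
$$

Take $E_0=L^{1/20}\ge2/\delta$. For $|x|>E_0$ the integrand in Eq. (S22) is at most $2/E_0$. Thus $\int_{\mathcal W}a_i\,dE\preceq L^{-1/20}$ on dimer sites.

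All other sites have $d_i\ge L^{3/4}$. Combining these bounds with Eqs. (S21) and (S23), we find

$$
\int_{\mathcal W}\mathbb E\|K\|_2^2\,dE\preceq\frac NL\Big(L^{-1/20}r_0^{2-2\alpha}+L^{3(1-\alpha)/2}\Big)\preceq\frac NT\,L^{-\gamma},
$$

where $\gamma=\min\{1/20,(\alpha-1)/2\}>0$. For small $c_1$ the integral is at most $CN\delta^6/T$. Inserting this in Eq. (S20) proves the lemma. ∎

## H. The SFF for α > 1

Set $\tau=\delta^3$, $b=\delta^5$ and $\zeta=\delta^{1/(5\alpha)}\log T$, and let $t\in[T,T+\tau]$. Choose an even cutoff $0\le\theta\le1$ with $|\theta'|\le1/\delta$, which vanishes for $|x|\notin\mathcal W$ and equals one for $2\delta\le|x|\le1/(2\delta)$.

Write $F_0=F_b-\Delta_b$. By Eq. (S12), replacing $F_b(tx)$ by $\Phi(x)=\theta(x)F_b(tx)$ changes the mean trace by $O(N\zeta)$. Since $\|\Phi'\|_\infty\le CT/b$, Lemma 3 lets us replace $\tilde H$ by $\tilde H_0$ at a cost $O(N\delta)$. Using $F_b\ge F_0$, we obtain

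$$
\mathbb E\operatorname{Tr}F_0(t\tilde H)\ge2\,\mathbb E\sum_a\theta(\tilde\mu_a)F_0(t\tilde\mu_a)-\mathbb E\operatorname{Tr}\Delta_b(t\tilde H)-CN\zeta. \tag{S24}
$$

We can replace $t$ by $T$ in the sum at a cost $O(N\delta)$. Indeed, on the support of $\theta$, the bound $|F_\delta'|\le1/\delta$ gives

$$
F_0(t\tilde\mu)\ge F_0(T\tilde\mu)-\delta-\Delta_\delta(t\tilde\mu).
$$

Only displaced levels contribute. Given $\mu+\xi$, such a level has density at most $T/\pi$ on an interval of length $4\pi/T$. Hence $\mathbb E\Delta_\delta(t\tilde\mu)\le C\delta$.

On $\mathcal W$ we have $\log\phi(\mu)=2F_0(T\mu)-\log2$, and $\phi\le3$ everywhere. There are $N/2$ positive levels, so Eq. (S12) gives

$$
\mathbb E\sum_a\log\phi(\tilde\mu_a)\le2\,\mathbb E\sum_a\theta(\tilde\mu_a)F_0(T\tilde\mu_a)-\frac N2\log2+CN\zeta. \tag{S25}
$$

When Eqs. (S24) and (S25) are inserted in Eq. (S15), the sums over levels cancel. We are left with

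$$
h(t)\le C\zeta+\frac1N\mathbb E\operatorname{Tr}\Delta_b(t\tilde H).
$$

The right side is nonnegative, so it also bounds $\max\{h(t),0\}$. By Eqs. (S2) and (S12), its average over $[T,T+\tau]$ is at most $C\zeta\le CT^{-c}$. Covering $[T,T+1]$ by consecutive windows of this type proves part (b). ∎
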